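\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\id}{{\rm id}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title[Optimal lifetime of a quantum memory]{The optimal lifetime of a
finite-dimensional quantum memory under bounded control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a finite-dimensional quantum system exposed to Markovian
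noise with rates $\gamma_k$, and a controller of strength
$R\gg\gamma_k$. The controller may depend on time, measure the system,
keep unlimited classical records and use approximate codes. We prove
that the smallest error with which it can store a $D$-level state
during a time $t\ge 1/R$ is of order $\min\{1,\Gamma_D t\}$, uniformly
in the rates. Here $\Gamma_D$ is either zero or a monomial
$\gamma_{k_1}\cdots\gamma_{k_n}/R^{n-1}$, determined by the
Knill--Laflamme conditions for products of jump operators alone. A
time-independent Lindblad generator attains this order. The times
$1/\Gamma_D$ form a hierarchy of time-scales, between which the
optimal fidelity is asymptotically constant.
\end{abstract}

\keywords{Autonomous quantum error correction, quantum feedback,
Lindblad generators, metastability}
\subjclass[2010]{81P70, 81S22, 81Q93}

\maketitle

\section{Introduction}
\label{sec1}

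Let $\ms H$ be a Hilbert space of finite dimension $d$. Fix operators
$F_1,\dots,F_m$ on $\ms H$ of norm at most one, called \emph{jump
operators}, and rates $\gamma_1,\dots,\gamma_m>0$. The noise is
described by the Lindblad generator
\begin{equation*}
\ms N\rho \,=\, G\rho+\rho\, G+\sum_{k=1}^m\gamma_k\,F_k\,\rho\,F_k^*\;,
\qquad G\,:=\,-\frac12\sum_{k=1}^m\gamma_k\,F_k^*F_k\;.
\end{equation*}
The operator $G$ governs the evolution between jumps. A subspace of
$\ms H$, with orthogonal projection $P$, is said to \emph{correct} a
set of operators if
\begin{equation}
\label{KL}
P\,X^*\,Y\,P\,\in\,\bb C\,P\quad\text{for all $X$, $Y$ in this set}\;.
\end{equation}
These are the conditions of Knill and Laflamme \cite{kl}. They depend
only on the linear span of the set.

In continuous-time error correction, the noise is opposed by a
controller of large but finite strength $R$, which acts through
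engineered dissipation \cite{pz} or through weak measurements and
feedback \cite{adl}. Lihm, Noh and Fischer \cite{lnf} showed that a
subspace which corrects $1,F_1,\dots,F_m$ can be preserved up to times
of order $R$. Higher orders were obtained by Lebreuilly, Noh, Wang,
Girvin and Jiang \cite{lnwgj}. They call a subspace protected to order
$n$ if there are a constant $M$ and a purely dissipative Lindblad
generator $\ms K_0$ such that
\begin{equation*}
\big\|\,\ms P\,e^{t(\ms N+R\ms K_0)}\rho-\rho\,\big\|\,\le\,M\,t/R^n\;,
\qquad \ms P\,:=\,\lim_{s\to\infty}e^{s\ms K_0}\;,
\end{equation*}
for all $t,R>0$ and all states $\rho$ carried by the subspace.

\begin{theorem}[\cite{lnwgj}]
\label{t0}
A subspace is protected to order $n$ if and only if it corrects all
products of at most $n$ factors taken from $F_1,\dots,F_m,G$, each
factor $G$ being counted twice.
\end{theorem}

\subsection*{Optimal protection}

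In Theorem \ref{t0}, the code and the generator $\ms K_0$ are chosen
before $R$. The theorem therefore leaves open how long a given noisy
system can hold a quantum state under the \emph{best} controller of
strength $R$. One might expect other controllers to do better, since
approximate codes can be shorter than exact ones \cite{lncy} and
feedback can use the whole measurement record. Approximate codes are
left for future work in \cite{lnwgj}. Shtanko, Liu, Lieu, Gorshkov and
Albert \cite{sllga} point out the lack of universal bounds on the help
that dissipation can provide. They prove upper bounds on the error for
a wide class of decoders, and a lower bound for Pauli noise,
stabilizer codes and decoders which recover in one step.

We solve this problem, up to multiplicative constants, for every
finite-dimensional Markovian noise. Denote by $f_D(t)$ the largest
entanglement fidelity with which a controller of strength $R$ can
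store $\bb C^D$ during a time $t$. We identify rates
$\Gamma_2\le\dots\le\Gamma_d$ such that
\begin{equation*}
1-f_D(t)\;\asymp\;\min\{1,\Gamma_D\,t\}\;.
\end{equation*}
The constants depend only on the jump operators, so the rates
$\gamma_k$ may be of very different orders. The time $1/\Gamma_D$ is
the time-scale at which the system ceases to hold $D$ levels
coherently.

When the rates are fixed and $R$ is large, the result takes the
following form. Let $\nu_D\in\{0,1,\dots,\infty\}$ be the supremum of
the integers $n$ for which some $D$-dimensional subspace corrects all
products of at most $n$ jump operators.

\begin{corollary}
\label{cor}
Fix the rates $\gamma_k$ and $2\le D\le d$. If $\nu_D=\infty$, then
$f_D\equiv1$ for all large $R$. Otherwise $\nu_D\le d/D-1$, and there
are constants $0<c<C<\infty$ such that, for all large $R$ and all
$t\ge1/R$,
\begin{equation*}
c\,\min\{1,\,t/R^{\nu_D}\}\;\le\;1-f_D(t)\;\le\;
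C\,\min\{1,\,t/R^{\nu_D}\}\;.
\end{equation*}
\end{corollary}

The operator $G$ does not enter the definition of $\nu_D$, and the
optimal exponent can be strictly larger than the one given by Theorem
\ref{t0}.

Section \ref{sec2} contains the definitions and the statements. We
construct an autonomous controller in Section \ref{sec3}, and show in
Section \ref{sec4} that no controller improves on it by more than a
constant factor. Section \ref{sec5} describes the hierarchy of
time-scales and computes it in some examples.

\section{Notation and results}
\label{sec2}

For an operator $K$, let $\Ad(K)\rho:=K\rho K^*$. Write
$\ms A\preceq\ms B$ if the map $\ms B-\ms A$ is completely positive.
The operator norm is denoted by $\|\cdot\|$ and the diamond norm by
$\|\cdot\|_\diamond$.

\subsection*{Protocols}

An \emph{instrument} is a finite family $(M_a)$ of operators between
two Hilbert spaces such that $\sum_aM_a^*M_a=1$. The index $a$ is its
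\emph{outcome}. The \emph{cost} of an instrument from $\ms H$ to
itself is
\begin{equation*}
\Big\|\,\sum_a\Ad(M_a)-\id\,\Big\|_\diamond\;.
\end{equation*}
A \emph{protocol of strength $R$} for storing $\bb C^D$ during a time
$t$ consists of:
\begin{itemize}
\item[(a)] deterministic times $0\le t_1\le\dots\le t_L\le t$ and
deterministic allowances $\kappa_i\ge0$ such that
$\sum_i\kappa_i\le Rt$, where $L$ is arbitrary;
\item[(b)] an encoding instrument from $\bb C^D$ to $\ms H$, applied
first;
\item[(c)] for each $i$, an instrument on $\ms H$ of cost at most
$\kappa_i$, applied at time $t_i$;
\item[(d)] a decoding instrument from $\ms H$ to $\bb C^D$, applied
last.
\end{itemize}
The instruments in (c) and (d) may depend in any way on all earlier
outcomes. In between, the system evolves according to $\ms N$. Summing
over the outcomes, we obtain a channel $\Lambda=\sum_x\Ad(A_x)$ on
$\bb C^D$. Its entanglement fidelity is
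\begin{equation*}
\bb F(\Lambda)\,:=\,\frac1{D^2}\sum_x|\tr A_x|^2\;.
\end{equation*}
This number does not depend on the Kraus representation $(A_x)$, and
$1-\bb F(\Lambda)\le\|\Lambda-\id\|_\diamond$. Let $f_D(t)$ be the
supremum of $\bb F(\Lambda)$ over all protocols of strength $R$.

\subsection*{The logical rates}

Set $\epsilon_k:=\gamma_k/R$. Throughout the article, the controller is
assumed to be stronger than the noise in the sense that
\begin{equation}
\label{small}
\sum_{k=1}^m\epsilon_k\;\le\;\frac1{24\,d\,\alpha^d}\;,
\qquad\text{where}\quad\alpha\,:=\,24\,d\,m\;.
\end{equation}
A \emph{word} is a finite sequence $w=(k_1,\dots,k_n)$ in
$\{1,\dots,m\}$. Its operator and its \emph{weight} are
\begin{equation*}
F_w\,:=\,F_{k_n}\cdots F_{k_1}\;,\qquad
\epsilon_w\,:=\,\epsilon_{k_1}\cdots\epsilon_{k_n}\;,
\end{equation*}
both equal to $1$ for the empty word.

Fix $1\le D\le d$. Denote by $\delta_D$ the largest
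$\lambda\in(0,1]$ such that no $D$-dimensional subspace corrects
$\{F_w:\epsilon_w\ge\lambda\}$, and let $\delta_D=0$ if there is no
such $\lambda$. This is well defined because the weights accumulate
only at $0$. Moreover, $\delta_D<1$. Let
\begin{equation*}
\Gamma_D\,:=\,R\,\delta_D\;.
\end{equation*}
As \eqref{KL} passes to subspaces,
$0=\Gamma_1\le\Gamma_2\le\dots\le\Gamma_d$.

\subsection*{The optimal error}

Below, $c$ and $C$ stand for positive finite constants which depend
only on $F_1,\dots,F_m$, and which may change from one statement to
the next.

\begin{proposition}
\label{p1}
For each $2\le D\le d$, there exist a Lindblad generator $\ms K$ with
$\|\ms K\|_\diamond\le R$, an encoding channel $\ms E$ and a decoding
channel $\ms D$ such that
\begin{equation*}
\big\|\,\ms D\,e^{t(\ms N+\ms K)}\,\ms E-\id\,\big\|_\diamond
\;\le\;C\,\Gamma_D\,t\quad\text{for all $t\ge0$}\;.
\end{equation*}
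\end{proposition}

Our main result asserts that this rate is optimal among all protocols.

\begin{theorem}
\label{t1}
For all $2\le D\le d$ and $t\ge1/R$,
\begin{equation*}
\frac1D\,\big(1-e^{-c\,\Gamma_Dt}\big)\;\le\;1-f_D(t)\;\le\;
C\,\Gamma_D\,t\;.
\end{equation*}
\end{theorem}

The second theorem describes what remains after the time $1/\Gamma_D$.

\begin{theorem}
\label{t2}
For all $1\le j<D\le d$ and $t\ge1/R$,
\begin{equation*}
\frac jD-C\,\Gamma_j\,t\;\le\;f_D(t)\;\le\;
\frac jD+C\,e^{-c\,\Gamma_{j+1}t}\;.
\end{equation*}
\end{theorem}

Thus $f_D(t)$ is close to $j/D$ whenever
$1/\Gamma_{j+1}\ll t\ll1/\Gamma_j$.

\begin{remark}
\label{rm1}
The usual models of control are protocols, or limits of protocols.
Every instrument has cost at most $2$, so a protocol may perform
$\lfloor Rt/2\rfloor$ arbitrary recoveries. If $\ms K$ is a Lindblad
generator, the channel $e^{h\ms K}$ has cost at most
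$h\|\ms K\|_\diamond$. Hence, by the Lie--Trotter formula,
$e^{t(\ms N+\ms K)}$ is a limit of evolutions of strength
$\|\ms K\|_\diamond$. Finally, the weak measurement
$M_\pm=2^{-1/2}\{(1-hX^*X)^{1/2}\pm h^{1/2}X\}$ has cost
$O(h\|X\|^2)$. This covers continuous measurement followed by
Hamiltonian feedback of bounded amplitude, with any classical filter.
\end{remark}

\begin{remark}
By Lemma \ref{short}, a non-zero rate $\Gamma_D$ is equal to
$\gamma_{k_1}\cdots\gamma_{k_n}/R^{n-1}$ for some word of length
$n<d^2$. No fractional power appears, although the encoding may be
approximate and may depend on $R$.
\end{remark}

\begin{remark}
Several ingredients of the proofs come from earlier work. Controllers
which reset the syndrome at a constant rate go back to \cite{pz}. The
splitting of the noise into a part which preserves a subsystem and a
remainder is used at first order in \cite{lnf}, and the basis of error
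spaces is built as in \cite{lnwgj}. Hamiltonians which compensate the
evolution between jumps appear in \cite{awm,tv}.

The determinant of Section \ref{sec4} is Gour's $G$-concurrence
\cite{gour}, and its relation to the fidelity can be found in
\cite{seghs}. Exterior powers are used in a similar spirit in
\cite{bfpp}, to prove the purification of quantum trajectories without
control. The step which makes the argument work against an arbitrary
controller is Lemma \ref{window}.
\end{remark}

\begin{remark}
The system is fixed, and the constant $c$ is obtained by compactness.
Our results therefore do not address the growth of the lifetime with
the number of qubits, which is the main subject of \cite{sllga}. The
controller is subject to no locality constraint, and it does not
observe the environment which produces the noise.
\end{remark}

\section{An autonomous controller}
\label{sec3}

This section is devoted to Proposition \ref{p1}. Call a word
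\emph{short} if its length is less than $d^2$.

\begin{lemma}
\label{short}
For every word $w$, the operator $F_w$ is a linear combination of
operators $F_u$ with $u$ short and $\epsilon_u\ge\epsilon_w$. In
particular, $\delta_D$ is zero or the weight of a short word, and some
$D$-dimensional subspace corrects $\{F_w:\epsilon_w>\delta_D\}$.
\end{lemma}

\begin{proof}
A word $w$ which is not short has more than $d^2$ prefixes. The
operator of one of them is therefore a linear combination of the
operators of shorter prefixes. Multiplying on the left by the
remaining factors of $F_w$, we express $F_w$ through words obtained
from $w$ by deleting letters. Deletion increases the weight, and the
first assertion follows by induction on the length.

Consequently, the span of $\{F_w:\epsilon_w\ge\lambda\}$ does not change
when $\lambda\in(0,1]$ is rounded up to the weight of a short word.
This gives the second assertion. For the third, take a subspace which
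corrects $\{F_w:\epsilon_w\ge\lambda\}$, where $\lambda$ is the smallest
weight of a short word exceeding $\delta_D$.
\end{proof}

Fix $D$, write $\delta=\delta_D$, and let $V\colon\bb C^D\to\ms H$ be
an isometry onto the subspace given by the lemma. If $X$, $Y$ belong
to the span of $\{F_wV:\epsilon_w>\delta\}$, then $X^*Y$ is a multiple
of the identity. This multiple defines a scalar product on the span.

List the short words of weight larger than $\delta$ by non-increasing
weight. Apply the Gram--Schmidt procedure to the corresponding
operators $F_wV$, discarding those which depend on the previous ones.
We obtain operators $V_1=V,V_2,\dots,V_s$ and weights
$1=\lambda_1\ge\dots\ge\lambda_s>\delta$ such that the $V_p$ are
isometries with mutually orthogonal ranges and
\begin{equation}
\label{flag}
\spn\{F_wV:\epsilon_w\ge\lambda\}\,=\,\spn\{V_p:\lambda_p\ge\lambda\}
\quad\text{for all $\lambda>\delta$}\;.
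\end{equation}
In particular, $s\le d/D$. Let $P_p:=V_pV_p^*$ for $p\le s$, and
$P_{s+1}:=1-\sum_{p\le s}P_p$. For an $s\times s$ matrix $\sigma$, set
\begin{equation*}
\ms E_\sigma(\rho)\,:=\,\sum_{p,q=1}^s\sigma_{pq}\,V_p\,\rho\,V_q^*\;,
\qquad
\ms D(X)\,:=\,\sum_{p=1}^sV_p^*XV_p+\frac{\tr(P_{s+1}X)}D\,1\;.
\end{equation*}
The map $\ms D$ is a channel. If $\sigma$ is a density matrix, then
$\ms E_\sigma$ is a channel and $\ms D\,\ms E_\sigma=\id$.

Define a self-adjoint operator $H$ by
\begin{equation*}
-\ii H\,:=\,\sum_{1\le p<q\le s+1}\big(P_p\,G\,P_q-P_q\,G\,P_p\big)\;,
\end{equation*}
and let $\ms N':=\ms N-\ii[H,\cdot\,]$. Summing first over $q$, we get
$\|H\|\le2s\|G\|\le R/4$. A pair $(p,k)$, with $p\le s$, is called
\emph{safe} if $\lambda_p\,\epsilon_k>\delta$.

\begin{lemma}
\label{safe}
For each $p\le s$, we may write
$\ms N'\Ad(V_p)=\sum_k\gamma_k\,\ms A_{p,k}$, where
$\|\ms A_{p,k}\|_\diamond\le3$. If $(p,k)$ is safe, then
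$\ms A_{p,k}=\ms E_{b(p,k)}$ for a Hermitian matrix $b(p,k)$ of trace
zero and norm at most $3$, whose rows and columns vanish outside the
set $\{q:\lambda_q\ge\lambda_p\,\epsilon_k\}$.
\end{lemma}

\begin{proof}
Let $Q_p:=\frac12P_p+\sum_{q<p}P_q$. By the choice of $H$,
\begin{equation*}
(G-\ii H)\,V_p\,=\,2\,Q_p\,G\,V_p\,=\,
-\sum_k\gamma_k\,Q_p\,F_k^*F_k\,V_p\;.
\end{equation*}
The decomposition therefore holds with
\begin{equation*}
\ms A_{p,k}(\rho)\,:=\,F_kV_p\,\rho\,V_p^*F_k^*
-Q_pF_k^*F_kV_p\,\rho\,V_p^*-V_p\,\rho\,V_p^*F_k^*F_kQ_p\;.
\end{equation*}
Each of the three terms has diamond norm at most one. Since
$Q_pV_p=V_p/2$, we have $\tr\ms A_{p,k}(\rho)=0$ for all $\rho$.

Suppose that $(p,k)$ is safe. Apply \eqref{flag} with
$\lambda=\lambda_p$, and then with $\lambda=\lambda_p\epsilon_k$, to get
\begin{equation*}
F_kV_p\,=\,\sum_{q:\,\lambda_q\ge\lambda_p\epsilon_k}x_q\,V_q
\end{equation*}
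for some scalars $x_q$. For $q\le p$, the pair $(q,k)$ is also safe,
so that $(F_kV_q)^*F_kV_p$ is a multiple of the identity. Hence
$P_qF_k^*F_kV_p$ is a multiple of $V_q$, and
\begin{equation*}
Q_pF_k^*F_kV_p\,=\,\sum_{q\le p}y_q\,V_q\;.
\end{equation*}
Extend $x$ and $y$ by zero to vectors of $\bb C^s$. They have norm at
most one, because the left-hand sides are contractions. If $e_p$
denotes the $p$-th basis vector, the matrix
$b(p,k):=xx^*-ye_p^*-e_py^*$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $\sigma$ be the diagonal density matrix with entries
$\sigma_p=\alpha^p\lambda_p/Z$, where $Z\ge1$ is the normalising
constant. Define
\begin{equation*}
b\,:=\,\sum_{(p,k)\ \rm safe}\sigma_p\,\epsilon_k\,b(p,k)\;,
\qquad\sigma'\,:=\,\sigma-4\,b\;.
\end{equation*}
We first check that $\sigma'$ is a density matrix. Its trace is one.
By Lemma \ref{safe}, $4b$ is bounded above by the diagonal matrix
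whose $q$-th entry is
\begin{equation}
\label{entry}
12\sum_{(p,k):\,\lambda_p\epsilon_k\le\lambda_q}\sigma_p\,\epsilon_k\;.
\end{equation}
Each term with $p<q$ is at most
$\alpha^{q-1}\lambda_q/Z=\sigma_q/\alpha$, and there are at most $dm$
of them. If $p\ge q$, then $\lambda_p\le\lambda_q$, and so
$\sigma_p\le\alpha^d\sigma_q$. By \eqref{small}, the expression
\eqref{entry} is thus at most
\begin{equation*}
12\,\Big(\frac{dm}\alpha+d\,\alpha^d\sum_k\epsilon_k\Big)\,\sigma_q
\;\le\;\sigma_q\;,
\end{equation*}
which shows that $\sigma'\ge0$.

The map
\begin{equation*}
\ms K\,:=\,\frac R4\,\big(\ms E_{\sigma'}\,\ms D-\id\big)
-\ii\,[H,\cdot\,]
\end{equation*}
is therefore a Lindblad generator, and
$\|\ms K\|_\diamond\le R/2+2\|H\|\le R$. Take $\ms E=\ms E_\sigma$. As
$\ms D\ms E=\id$, the first term of $\ms K$, composed with $\ms E$, is
equal to $-R\,\ms E_b$. It cancels the contribution of the safe pairs
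to $\ms N'\ms E$, and we are left with
\begin{equation*}
(\ms N+\ms K)\,\ms E\,=\,R\sum_{(p,k)\ \rm not\ safe}
\sigma_p\,\epsilon_k\,\ms A_{p,k}\;.
\end{equation*}
In this sum, $\sigma_p\epsilon_k\le\alpha^d\delta$. Hence,
$\|(\ms N+\ms K)\ms E\|_\diamond\le3dm\,\alpha^d\,\Gamma_D$. The
proposition follows from the identity
\begin{equation*}
\ms D\,e^{t(\ms N+\ms K)}\,\ms E-\id\,=\,
\int_0^t\ms D\,e^{t'(\ms N+\ms K)}\,(\ms N+\ms K)\,\ms E\;{\rm d}t'\;,
\end{equation*}
since channels have diamond norm one.
\end{proof}

\section{Arbitrary controllers}
\label{sec4}

We now prove Theorem \ref{t1}. Fix $2\le j\le d$. For an operator $B$
from $\bb C^j$ to a Hilbert space, let
\begin{equation*}
g(B)\,:=\,\big(\det B^*B\big)^{1/j}\;.
\end{equation*}
Minkowski's determinant inequality \cite[Section 7.8]{hj} states that
$(\det X)^{1/j}+(\det Y)^{1/j}\le(\det(X+Y))^{1/j}$ for positive
semidefinite $j\times j$ matrices. It implies that
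\begin{equation}
\label{mono}
\sum_ag(M_aB)\,\le\,g(B)\quad\text{for every instrument $(M_a)$}\;.
\end{equation}
The next result shows that the noise forces this quantity to decay at
rate $\Gamma_j$.

\begin{proposition}
\label{p2}
Let $j\le D\le d$ and $t\ge1/R$. The channel $\Lambda$ of any protocol
of strength $R$ has a finite Kraus representation $(A_x)$ such that
\begin{equation*}
\sum_xg(A_xJ)\,\le\,e^{-c\,\Gamma_jt}
\quad\text{for every isometry $J\colon\bb C^j\to\bb C^D$}\;.
\end{equation*}
\end{proposition}

If $\delta_j=0$, this is \eqref{mono}. In the three lemmata below, we
assume that $\delta_j>0$. A \emph{test} is a triple
$\xi=(u,v,\omega)$, where $u$, $v$ are short words and $\omega^4=1$.
Let $F_\xi:=F_u+\omega F_v$. Denote by $n_0$ the number of tests, and
by $\Xi$ the set of tests such that
$\min\{\epsilon_u,\epsilon_v\}\ge\delta_j$.

\begin{lemma}
\label{test}
There exists $a_0\in(0,4]$, depending only on the jump operators, with
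the following property. For every isometry $V\colon\bb C^j\to\ms H$,
there is $\xi\in\Xi$ such that the extreme eigenvalues of
$V^*F_\xi^*F_\xi V$ differ by at least $a_0$.
\end{lemma}

\begin{proof}
By the definition of $\delta_j$ and Lemma \ref{short}, there are short
words $u$, $v$ of weight at least $\delta_j$ for which
$V^*F_u^*F_vV$ is not a multiple of the identity. Since
\begin{equation*}
4\,F_u^*F_v\,=\,\sum_{\omega^4=1}\overline\omega\,
(F_u+\omega F_v)^*(F_u+\omega F_v)\;,
\end{equation*}
the same is true of $V^*F_\xi^*F_\xi V$ for some $\xi\in\Xi$. The
maximum over $\Xi$ of the difference between the extreme eigenvalues
is thus a positive continuous function on the compact set of
isometries. Its minimum depends on the rates only through $\Xi$, and
there are finitely many possible pairs $(j,\Xi)$.
\end{proof}

\subsection*{One window}

Let
\begin{equation*}
\ell\,:=\,d^2\;,\qquad\beta\,:=\,e^{2\ell+1}\;,\qquad
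\eta\,:=\,\frac{a_0}{80\,\beta}\;,\qquad
c_1\,:=\,\Big(\frac\eta{e\,\ell}\Big)^\ell\;.
\end{equation*}
A \emph{window} is a half-open subinterval of $[0,t]$ of length
$\eta/R$. It is \emph{good} if the allowances of the control times
which it contains add up to at most $4\eta$.

Fix a good window and all outcomes obtained before it. Let $r$ denote
the sequence of outcomes obtained inside the window. Let $\ms T_r$ be
the corresponding evolution, that is, the ordered product of the noise
channels $e^{h\ms N}$ and of the maps $\Ad(M_a)$ prescribed by $r$.
The sum $\sum_r\ms T_r$ is a channel.

\begin{lemma}
\label{window}
There exist operators $K_{r,w}$, indexed by $r$ and by the short words
$w$, such that
\begin{gather}
\label{dom}
c_1\,\epsilon_w\Ad(K_{r,w})\,\preceq\,\ms T_r\;,
\\
\label{near}
\Big\|\,\sum_rK_{r,u}^*\,K_{r,v}-F_u^*F_v\,\Big\|\,\le\,5\,\beta\,\eta
\quad\text{for all short words $u$, $v$}\;.
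\end{gather}
\end{lemma}

\begin{proof}
Cut the window into $\ell$ consecutive intervals of length
$\tau=\eta/(\ell R)$. Fix a short word $w=(k_1,\dots,k_n)$ and
$z\in\bb C^n$. Let $G_z^w$ be the time-dependent operator equal to
$G+z_iF_{k_i}/\tau$ on the $i$-th interval, $i\le n$, and to $G$ on
the other ones. Solve the equation $\dot\psi=G_z^w\psi$ across the
window, and insert at each control time the operator $M_a$ prescribed
by $r$. This defines an operator $K_r^w(z)$, which is an entire
function of $z$.

Let $K_{r,w}$ be the coefficient of $z_1\cdots z_n$ in its Taylor
series. For any radii $\varrho_i>0$,
\begin{equation}
\label{cauchy}
\varrho_1\cdots\varrho_n\,K_{r,w}\,=\,\int
e^{-\ii(\phi_1+\dots+\phi_n)}\,
K_r^w\big(\varrho_1e^{\ii\phi_1},\dots,\varrho_ne^{\ii\phi_n}\big)\,
{\rm d}\phi\;,
\end{equation}
where ${\rm d}\phi$ is the uniform probability measure on the torus.
We use small radii to prove \eqref{dom}, and unit radii to prove
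\eqref{near}.

\smallskip\noindent{\sl Proof of \eqref{dom}.}
For any index $k$ and any $\zeta\in\bb C$,
\begin{equation*}
\ms N\rho\,=\,B\rho+\rho B^*+\gamma_k\Ad(F_k-\zeta)\rho
+\sum_{k'\ne k}\gamma_{k'}\Ad(F_{k'})\rho\;,
\end{equation*}
where $B=G+\gamma_k\overline\zeta F_k-\gamma_k|\zeta|^2/2$. By the
Dyson expansion, $\Ad(e^{hB})\preceq e^{h\ms N}$ for $h\ge0$. Use this
bound on the $i$-th interval with $k=k_i$ and
$\gamma_k\overline\zeta=z_i/\tau$ if $i\le n$, and with $\zeta=0$
otherwise. Composition of completely positive maps preserves the order
$\preceq$, so that
\begin{equation}
\label{tilt}
\exp\Big\{-\sum_{i=1}^n\frac{|z_i|^2}{\gamma_{k_i}\tau}\Big\}\,
\Ad\big(K_r^w(z)\big)\,\preceq\,\ms T_r\;.
\end{equation}
If $K$ is a bounded random operator, then
\begin{equation}
\label{conv}
\Ad(\bb EK)\,\preceq\,\bb E\Ad(K)\;,
\end{equation}
because the difference is $\bb E\Ad(K-\bb EK)$. Take
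$\varrho_i^2=\gamma_{k_i}\tau=\epsilon_{k_i}\eta/\ell$ in
\eqref{cauchy}. By \eqref{tilt} and \eqref{conv},
$e^{-n}(\eta/\ell)^n\epsilon_w\Ad(K_{r,w})\preceq\ms T_r$. As
$n\le\ell$, this gives \eqref{dom}.

\smallskip\noindent{\sl Proof of \eqref{near}.}
Fix short words $u$, $v$, and vectors $z$, $z'$ of the corresponding
lengths with entries of modulus one. Suppose that the window contains
$q$ control times, and relabel their allowances as
$\kappa_1,\dots,\kappa_q$. These times cut the window into $q+1$
pieces, numbered from $0$ to $q$. Let $S_i$ and $S_i'$ be the
propagators of $G_z^u$ and $G_{z'}^v$ across the $i$-th piece. Let
$\beta_i\ge1$ be the exponential of the integral of
$\|G_z^u\|+\|G_{z'}^v\|$ over this piece. Then
$\|S_i\|\,\|S_i'\|\le\beta_i$, and $\prod_i\beta_i\le\beta$ because
$\|G\|\le R/2$.

Set $X_q=Y_q=S_q^*S_q'$ and, for $1\le i\le q$,
\begin{equation*}
X_{i-1}\,:=\,S_{i-1}^*\,X_i\,S_{i-1}'\;,\qquad
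Y_{i-1}\,:=\,S_{i-1}^*\Big(\sum_aM_a^*\,Y_i(a)\,M_a\Big)S_{i-1}'\;.
\end{equation*}
Here $(M_a)$ is the $i$-th instrument, which depends on the first
$i-1$ outcomes. The operator $Y_i$ depends on the first $i$ outcomes,
of which only the last is displayed, while $X_i$ depends on none of
them. By construction, $Y_0=\sum_rK_r^u(z)^*K_r^v(z')$.

Let $\Delta_i$ be the maximum of $\|Y_i-X_i\|$ over the outcomes. For
any operators $W_a$, we have $\|\sum_aM_a^*W_aM_a\|\le\max_a\|W_a\|$.
By duality, the bound on the cost gives
$\|\sum_aM_a^*X_iM_a-X_i\|\le\kappa_i\|X_i\|$. Therefore,
\begin{equation*}
\Delta_{i-1}\,\le\,\beta_{i-1}\,
\big(\Delta_i+\kappa_i\,\beta_i\cdots\beta_q\big)\;.
\end{equation*}
Since $\Delta_q=0$, we conclude that
$\Delta_0\le\beta\sum_i\kappa_i\le4\beta\eta$.

For $w=(k_1,\dots,k_n)$, let
$U^w(z):=e^{z_nF_{k_n}}\cdots e^{z_1F_{k_1}}$. This is the propagator
of $G_z^w-G$ across the window. By Duhamel's formula,
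$\|S_q\cdots S_0-U^u(z)\|\le\beta^{1/2}\eta/2$, and both operators
have norm at most $\beta^{1/2}$. The same holds for $v$ and $z'$.
Hence $\|X_0-U^u(z)^*U^v(z')\|\le\beta\eta$, and
\begin{equation*}
\Big\|\,\sum_rK_r^u(z)^*K_r^v(z')-U^u(z)^*U^v(z')\,\Big\|
\,\le\,5\,\beta\,\eta\;.
\end{equation*}
The coefficient of $z_1\cdots z_n$ in $U^w(z)$ is $F_w$. Applying
\eqref{cauchy} with unit radii, in $z$ and in $z'$, yields
\eqref{near}.
\end{proof}

\begin{lemma}
\label{contr}
The maps $\ms T_r$ admit finite Kraus representations
$\ms T_r=\sum_y\Ad(L_{r,y})$ such that, for every operator
$B\colon\bb C^j\to\ms H$,
\begin{equation*}
\sum_{r,y}g(L_{r,y}B)\,\le\,(1-c\,\delta_j)\,g(B)\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\theta:=c_1\delta_j/(4n_0)$. For $\xi=(u,v,\omega)\in\Xi$, set
\begin{equation*}
L_{r,\xi}\,:=\,\sqrt\theta\,\big(K_{r,u}+\omega K_{r,v}\big)\;,\qquad
E_\xi\,:=\,\sum_rL_{r,\xi}^*\,L_{r,\xi}\;.
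\end{equation*}
By \eqref{dom} and \eqref{conv}, $n_0\Ad(L_{r,\xi})\preceq\ms T_r$.
Thus $\ms T_r-\sum_{\xi\in\Xi}\Ad(L_{r,\xi})$ is completely positive.
Adding its Kraus operators to the $L_{r,\xi}$, we obtain a Kraus
representation $(L_{r,y})_y$ of $\ms T_r$. The whole family
$(L_{r,y})_{r,y}$ is an instrument. By \eqref{near},
\begin{equation}
\label{effect}
\big\|\,E_\xi-\theta\,F_\xi^*F_\xi\,\big\|\,\le\,20\,\beta\,\eta\,\theta
\,=\,a_0\,\theta/4\;.
\end{equation}

Write $B=V(B^*B)^{1/2}$, where $V$ is an isometry. Then
$g(LB)=g(LV)\,g(B)$ for every $L$, so we may assume that $B=V$. Let
$\xi$ be the test given by Lemma \ref{test}, and let
$x_1\ge\dots\ge x_j$ be the eigenvalues of $V^*E_\xi V$. They belong
to $[0,1]$. By \eqref{effect}, $x_1-x_j\ge a_0\theta/2$ and
$x_1\le5\theta$.

Apply Minkowski's inequality once to the operators $L_{r,\xi}$ and
once to all the others. Together with the inequality between the
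arithmetic and geometric means, this gives
\begin{equation*}
\sum_{r,y}g(L_{r,y}V)\,\le\,\prod_ix_i^{1/j}+\prod_i(1-x_i)^{1/j}
\,\le\,1-\Big(\frac1j\sum_ix_i-\prod_ix_i^{1/j}\Big)\;.
\end{equation*}
Replacing both $x_1$ and $x_j$ by $\sqrt{x_1x_j}$ does not change the
geometric mean, and lowers the arithmetic mean by
$(\sqrt{x_1}-\sqrt{x_j})^2/j$. The last bracket is therefore at least
\begin{equation*}
\frac{(\sqrt{x_1}-\sqrt{x_j})^2}j\;\ge\;
\frac{(x_1-x_j)^2}{4\,j\,x_1}\;\ge\;\frac{a_0^2\,\theta}{80\,d}\;,
\end{equation*}
which is a constant multiple of $\delta_j$.
\end{proof}

\subsection*{Long times}

It remains to iterate Lemma \ref{contr}.

\begin{proof}[Proof of Proposition \ref{p2}]
Assume that $\delta_j>0$. Since $Rt\ge1\ge\eta$, the interval $[0,t]$
contains at least $Rt/(2\eta)$ disjoint windows. At most $Rt/(4\eta)$
of them are not good, because $\sum_i\kappa_i\le Rt$. There are thus
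at least $Rt/4$ disjoint good windows.

In each of these, and for each sequence of earlier outcomes, use the
Kraus representation of Lemma \ref{contr}. Elsewhere, use any finite
Kraus representation of the noise channels. The ordered products of
all these operators with the remaining operators of the protocol,
including the encoding and the decoding, form a Kraus representation
$(A_x)$ of $\Lambda$.

In $\sum_xg(A_xJ)$, sum over the indices one at a time, from the last
to the first. Each good window produces a factor $1-c\,\delta_j$. By
\eqref{mono}, every other step produces a factor at most one. As
$g(J)=1$, the sum is at most
$(1-c\,\delta_j)^{Rt/4}\le e^{-c\,\Gamma_jt/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The upper bound follows, for every $t\ge0$, from Proposition \ref{p1}
and Remark \ref{rm1}.

For the lower bound we use Kober's inequality \cite{kober}: for all
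$s_1,\dots,s_D\ge0$,
\begin{equation*}
\Big(\sum_is_i\Big)^2\,\le\,(D-1)\sum_is_i^2+D\,\prod_is_i^{2/D}\;.
\end{equation*}
Let $(A_x)$ be the representation given by Proposition \ref{p2} with
$j=D$. The modulus of $\tr A_x$ is at most the sum of the singular
values of $A_x$. Hence,
\begin{equation*}
|\tr A_x|^2\,\le\,(D-1)\tr(A_x^*A_x)+D\,g(A_x)\;.
\end{equation*}
Since $\sum_x\tr(A_x^*A_x)=D$, summing over $x$ gives
$D\,\bb F(\Lambda)\le D-1+e^{-c\,\Gamma_Dt}$, as claimed.
\end{proof}

\section{The time-scales}
\label{sec5}

We first prove Theorem \ref{t2} and Corollary \ref{cor}. We then show
that the bound on $\nu_D$ is attained, and compare our criterion with
that of Theorem \ref{t0}.

\subsection*{The hierarchy}

For a subset $I$ of $\{1,\dots,D\}$, denote by
$J_I\colon\bb C^{|I|}\to\bb C^D$ the isometry onto the corresponding
coordinates.

\begin{proof}[Proof of Theorem \ref{t2}]
The operators $\binom{D-1}{j-1}^{-1/2}J_I^*$, $|I|=j$, form an
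instrument from $\bb C^D$ to $\bb C^j$. Apply it, store the result by
a protocol for $\bb C^j$ with channel $\Lambda'$, and apply $J_I$ at
the end. The fidelity of this protocol is
\begin{equation*}
\binom Dj\binom{D-1}{j-1}^{-1}\frac{j^2}{D^2}\;\bb F(\Lambda')
\,=\,\frac jD\;\bb F(\Lambda')\;.
\end{equation*}
Thus $f_D\ge(j/D)f_j$. The lower bound follows from Theorem \ref{t1}
if $j\ge2$, and from $f_1\equiv1$ if $j=1$.

For the upper bound, take the representation $(A_x)$ and the function
$g$ of Proposition \ref{p2}, with $j+1$ in place of $j$. Let
$s_1(x)\ge\dots\ge s_D(x)$ be the singular values of $A_x$. The product
$s_1(x)^2\cdots s_{j+1}(x)^2$ is at most the sum of the principal
minors of $A_x^*A_x$ of order $j+1$. Therefore,
\begin{equation*}
\sum_xs_{j+1}(x)^2\,\le\,\sum_{|I|=j+1}\sum_xg(A_xJ_I)
\,\le\,2^D\,e^{-c\,\Gamma_{j+1}t}\;.
\end{equation*}
Moreover, $|\tr A_x|\le\{j\tr(A_x^*A_x)\}^{1/2}+D\,s_{j+1}(x)$. By the
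triangle inequality for the Euclidean norm in $x$,
\begin{equation*}
\bb F(\Lambda)^{1/2}\,\le\,(j/D)^{1/2}
+2^{D/2}\,e^{-c\,\Gamma_{j+1}t/2}\;.
\end{equation*}
Squaring this inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Condition \eqref{small} holds for large $R$. If $\nu_D=\infty$, then
$\Gamma_D=0$, and $f_D\equiv1$ by Proposition \ref{p1}.

Assume that $\nu=\nu_D$ is finite, and let $\epsilon_-$, $\epsilon_+$ be
the smallest and the largest $\epsilon_k$. All words of length at most
$\nu+1$ have weight at least $\epsilon_-^{\nu+1}$, and all words of
weight larger than $\epsilon_+^{\nu+1}$ have length at most $\nu$. Thus
$\epsilon_-^{\nu+1}\le\delta_D\le\epsilon_+^{\nu+1}$, and the estimate
on $f_D$ follows from Theorem \ref{t1}.

To bound $\nu$, let $V$ be an isometry onto a $D$-dimensional subspace
which corrects the words of length at most $\nu$. Let $\ms S_n$ be the
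span of the operators $F_wV$, where $w$ has length at most $n$. If
$\ms S_n=\ms S_{n+1}$ for some $n<\nu$, then $\ms S_n$ contains $F_wV$
for every word $w$, and $\nu$ is infinite. Hence
$\dim\ms S_\nu\ge\nu+1$. As in Section \ref{sec3}, the space
$\ms S_\nu$ has a basis of isometries with orthogonal ranges. Thus
$(\nu+1)D\le d$.
\end{proof}

\subsection*{Examples}

In all the examples, $D=2$.

\begin{example}
Suppose that there is a single jump operator $F$, which is
self-adjoint, with distinct eigenvalues $x_1,\dots,x_d$ and
orthonormal eigenvectors $e_1,\dots,e_d$. This describes, for
instance, the dephasing of a spin. We show that $\nu_2=n$, where
$n=\lfloor d/2\rfloor-1$, so that the bound of Corollary \ref{cor} is
attained.

The code is constructed as in \cite{klv}. The equations
$\sum_iy_ix_i^p=0$, $0\le p\le2n$, have a non-zero real solution,
because $2n+1<d$. Its positive and negative parts $y^\pm$ have the
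same moments up to order $2n$. The plane spanned by the vectors
$\sum_i(y_i^\pm)^{1/2}e_i$ therefore corrects $1,F,\dots,F^n$.

On the other hand, the powers of $F$ span the projections $e_ie_i^*$.
The compression of such a projection to a plane is a multiple of the
identity only if it vanishes, and this cannot happen for all $i$.
Hence $\nu_2$ is finite, and at most $n$. The optimal lifetime is of
order $R^{\lfloor d/2\rfloor-1}$.
\end{example}

\begin{example}
Let $d=3$, and let the only jump operator be $F=(1+e_1e_3^*)/2$. It
acts as a scalar on the plane spanned by $e_1$ and $e_2$. Thus
$\Gamma_2=0$, and a time-independent controller of finite strength
stores a qubit forever without error.

In contrast, no plane corrects $\{1,F,F^*F\}$. Two isometries from
$\bb C^2$ to $\bb C^3$ cannot have orthogonal ranges, so both $F$ and
$F^*F$ would act as scalars on such a plane. The first condition
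singles out the span of $e_1$ and $e_2$, whereas
$F^*Fe_1=(e_1+e_3)/4$. In the sense of Theorem \ref{t0}, no qubit is
protected to order two.
\end{example}

\begin{example}
Consider $n$ qubits, with the $3n$ single-qubit Pauli matrices as jump
operators. Then $\nu_2$ is the largest number of errors corrected by
an exact code of length $n$ and dimension two. By a theorem of Rains
\cite{rains}, this number is at most $(n+1)/6$. No controller
therefore achieves a lifetime of larger order than $R^{(n+1)/6}$. In
view of the five-qubit code \cite{lmpz}, the optimal lifetime is of
order $R$ for $5\le n\le10$.
\end{example}

\begin{example}
Consider three qubits, subject to bit flips $X_i$ at rate $\gamma$ and
to phase flips $Z_i$ at rate $\gamma'\le\gamma$. Then
\begin{equation*}
\Gamma_2\,=\,\max\{\gamma',\,\gamma^2/R\}\;.
\end{equation*}
To see this, let $\lambda=\max\{\gamma'/R,\gamma^2/R^2\}$. A non-empty
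word of weight larger than $\lambda$ is a single bit flip, and the
repetition code corrects these.

The words of weight at least $\lambda$ produce $1$, all the $X_i$, and
either all the $Z_i$ or all the products $X_iX_{i'}$. In the first
case, a code would correct the erasure of any qubit, which requires
four qubits \cite{gbp}. In the second case, the operators $F_u^*F_v$
span the projections on the vectors of an orthonormal basis, and no
code exists by the argument of the first example.
\end{example}

\end{document}
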